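\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\T}{\mathbb T_0}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Es}{\operatorname{Es}}
\newcommand{\sg}{\mathsf s}

\title{Exact asymptotics for the critical point of the memory-$\tau$ self-avoiding walk in dimensions $d\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_c^\tau$ be the critical point of the walk on $\Zd$ with no loop of length at most $\tau$, and let $p_c$ be that of the self-avoiding walk. We prove that $\tau^{(d-2)/2}(p_c-p_c^\tau)$ converges to a positive constant, at a polynomial rate, for the nearest-neighbor model in every dimension $d\ge5$ and for each fixed, sufficiently spread-out model. The constant is expressed through the diffusion constant and the second virial coefficient of the self-avoiding walk. The proof combines the lace expansion with a local limit theorem for walks pinned at both ends, which also gives the asymptotic number of self-avoiding polygons on $\Zd$ for all $d\ge5$.
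\end{abstract}

\section{Introduction}
A self-avoiding walk can be approximated by forbidding only its short loops. The critical points of these finite-memory walks increase to the critical point of the self-avoiding walk. Above four dimensions, the gap should measure how often two distant portions of a long walk meet. In this paper we prove a precise form of this statement.

\subsection{Motivation and known results}
Throughout, $d\ge5$ and $D$ is one of the following step distributions on $\Zd$.
\begin{itemize}
\item[(NN)] The nearest-neighbor model, $D(x)=\frac1{2d}\ind{|x|=1}$.
\item[(SO)] The spread-out model of \cite{hs02,kaw}, $D(x)=h(x/L)/\sum_yh(y/L)$, with $L\ge L_0(d,h)$ fixed. Here $h$ is a bounded, almost everywhere continuous probability density with the lattice symmetries. It has a moment of some order greater than two, and is dominated by an integrable function that is non-increasing along rays. Null steps will always be forbidden, so we take $h(o)=0$.
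\end{itemize}
For a path $\omega$ with $|\omega|$ steps and for $1\le\tau\le\infty$, put $\mathcal U_{st}=-\ind{\omega(s)=\omega(t)}$ and
\[
W_p(\omega)=\prod_{i=1}^{|\omega|}pD(\omega(i)-\omega(i-1)),\qquad
K_\tau[a,b]=\prod_{a\le s<t\le b,\ t-s\le\tau}(1+\mathcal U_{st}).
\]
The critical point $p_c^\tau$ is the radius of convergence of $\sum_{\omega:\,\omega(0)=o}W_p(\omega)K_\tau[0,|\omega|]$. The case $\tau=\infty$ is the self-avoiding walk, and then the index is dropped.

Kesten \cite{k64} estimated $p_c-p_c^\tau$ for fixed $\tau$ as $d\to\infty$. In a fixed dimension, Madras and Slade \cite[Lemma~6.8.6]{ms93} obtained $p_c-p_c^\tau=O(\tau^{-1-\delta})$ for $\delta<1\wedge\frac{d-4}2$, for large $L$ or for (NN) with large $d$. The closest earlier result is due to Kawamoto \cite{kaw}. It states that for (SO), with $\Sigma_h^2=\int|x|^2h(x)\,dx$,
\begin{equation}\label{kaw}
p_c-p_c^\tau=\frac2{d-2}\Big(\frac d{2\pi\Sigma_h^2}\Big)^{d/2}L^{-d}\tau^{-\frac{d-2}2}\big[1+o_L(1)+o_\tau(1)\big].
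\end{equation}
For a given $L$, this determines the order of the gap but does not show that the rescaled gap converges. The nearest-neighbor case is left open in \cite[Section~5]{kaw}, where the obstacle is identified as the lack of a local limit theorem.

Local estimates are available for spread-out walks \cite{hs02,hs03} and for weakly self-avoiding walks \cite{br,abr}. For (NN), the bound $O(n^{-d/2})$ on the endpoint distribution is proved in \cite[Chapter~6]{ms93} for large $d$. For all $d\ge5$, Hara and Slade \cite{hs92a} proved a weaker bound, summed over $n$.

\subsection{Main result}
From now on $W=W_{p_c}$, also when the memory is finite. Let $\mathcal W_n(x,y)$ be the set of $n$-step paths from $x$ to $y$, and define
\[
C_n^\tau(x)=\sum_{\omega\in\mathcal W_n(o,x)}W(\omega)K_\tau[0,n],\qquad c_n^\tau=\sum_xC_n^\tau(x),\qquad
\rho(\omega)=W(\omega)K[0,|\omega|].
\]
The $n$-step self-avoiding walk has law $\rho/c_n$. It is known (Theorem~\ref{known}) that the limits
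\[
A=\lim_{n\to\infty}c_n,\qquad \nu=\lim_{n\to\infty}n^{-1}\E|\omega(n)|^2
\]
are positive and finite. For independent self-avoiding walks $\omega,\omega'$ of lengths $a,b$, set
\begin{equation}\label{kappa}
\kappa=\lim_{a,b\to\infty}\frac1{ab}\,\E\,\#\{x\in\Zd:\omega[0,a]\cap(x+\omega'[0,b])\ne\varnothing\}.
\end{equation}
The expectation is twice the second virial coefficient of the two walks (see \cite{sokal}). Finally, fix $\alpha\in(0,1]$ with $\sum_x|x|^{2+2\alpha}D(x)<\infty$, and put
\[
\eps_n=\frac1n\sum_{j=1}^nj^{2-d/2}+n^{-\alpha}.
\]
If $D$ has finite range we take $\alpha=1$. Then $\eps_n$ has order $n^{-1/2}$ for $d=5$, $n^{-1}\log n$ for $d=6$, and $n^{-1}$ for $d\ge7$.

\begin{thm}\label{main}
Let $d\ge5$. For both (NN) and (SO), the limit \eqref{kappa} exists, $0<\kappa\le1$, and
\begin{equation}\label{eq:main}
p_c-p_c^\tau=\frac{2\kappa p_c}{d-2}\Big(\frac d{2\pi\nu}\Big)^{d/2}\tau^{-\frac{d-2}2}\big[1+O(\eps_\tau)\big]\qquad(\tau\to\infty).
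\end{equation}
\end{thm}

Letting $L\to\infty$ in the constant gives the constant in \eqref{kaw}. For (NN) with $d\ge7$, the error term cannot be improved. Both remarks are justified in Section~\ref{notes}. The method also gives the following result.

\begin{thm}\label{poly}
Consider (NN) with $d\ge5$, and let $\mu=2d/p_c$ be the connective constant. Then $\sup_xC_n(x)=O(n^{-d/2})$. The number $q_n$ of unoriented $n$-step self-avoiding polygons, counted up to translation, satisfies
\[
q_n=\Big(\frac d{2\pi\nu}\Big)^{d/2}\mu^nn^{-d/2-1}\big[1+O(\eps_n)\big]\qquad(n\text{ even}).
\]
\end{thm}

The exponent is the long-predicted one \cite[Section~1.4]{ms93}. We know of no earlier proof of this asymptotic formula.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item Constants in $\lesssim$ and $O(\cdot)$ may depend on $d$, $D$ and $\alpha$, unless stated otherwise.
\item We write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, and $\hat f=\hat f(0)$. Norms of functions on $\Zd$ are $\ell^p$ norms.
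\item We write $\gamma_n=(d/(2\pi\nu n))^{d/2}$.
\item For (SO), $\sg_n(x)=1$ and $\T=[-\pi,\pi]^d$. For (NN), $\sg_n(x)=1+(-1)^{n+\norm x_1}$ and $\T=\{k\in[-\pi,\pi]^d:\hat D(k)\ge0\}$. In both cases, a summable $f$ supported on $\{\sg_n\ne0\}$ satisfies $f(x)=\sg_n(x)\int_{\T}\hat f(k)e^{-ik\cdot x}\frac{d^dk}{(2\pi)^d}$.
\item We use without comment that $\eps_n$ is non-increasing, that $\eps_n\le2\eps_{2n}$, that $\eps_n\ge n^{-1}\vee n^{2-d/2}$, and that $\sum_{j\ge1}j^{1-d/2}(1\wedge\frac jn)\lesssim\eps_n$.
\end{itemize}

\subsection{The lace expansion}
We recall the expansion of Brydges and Spencer \cite{bs85}; see \cite{ms93,slade} for its derivation. A set $\Gamma$ of edges $st$, with $a\le s<t\le b$, is connected on $[a,b]$ if the intervals $(s,t)$ cover $(a,b)$. Its lace $\{s_1t_1,\dots,s_Nt_N\}$ is selected by $s_1=a$, $t_1=\max\{t:at\in\Gamma\}$ and
\[
t_{i+1}=\max\{t:st\in\Gamma\text{ for some }s<t_i\},\qquad s_{i+1}=\min\{s:st_{i+1}\in\Gamma\},
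\]
until $t_N=b$. An edge outside a lace is \emph{compatible} with it if adding the edge does not change this selection. The times
\[
s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N
\]
divide a path into $2N-1$ consecutive \emph{lines}. The even-numbered lines have positive length. The selection rule has two immediate consequences.
\begin{itemize}
\item[(L1)] An edge outside the lace with both ends in one line is compatible.
\item[(L2)] Compatibility of an edge depends only on the order relations among its ends and the times $s_i,t_i$.
\end{itemize}
Using only edges of length at most $\tau$, define
\begin{gather*}
\mathcal J_\tau^{(N)}[a,b]=\sum_{\substack{\text{laces $\mathsf L$ on }[a,b]\\|\mathsf L|=N}}\ \prod_{st\in\mathsf L}(-\mathcal U_{st})\prod_{s't'\text{ compatible}}(1+\mathcal U_{s't'}),\\
\mathcal I_\tau[a,b]=\ind{b=a+1}+\sum_{N\ge1}(-1)^N\mathcal J_\tau^{(N)}[a,b],\qquad
J_n^\tau(x)=\sum_{\omega\in\mathcal W_n(o,x)}W(\omega)\mathcal I_\tau[0,n].
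\end{gather*}
Let $\bar{\mathcal I}_\tau$ and $\bar J_n^\tau$ be the same quantities without the signs $(-1)^N$. Thus $J_1^\tau=p_cD$, and for $n\ge2$, $J_n^\tau$ is the usual lace-expansion coefficient $\pi_n^\tau$. Note that $J_n^\tau=J_n$ for $n\le\tau$.

Expand $K_\tau$ as a sum over sets of edges, and single out the component covering $(g,g+1)$. This gives the standard identity
\begin{equation}\label{cut}
K_\tau[0,n]=\sum_{0\le a\le g<b\le n}K_\tau[0,a]\,\mathcal I_\tau[a,b]\,K_\tau[b,n]\qquad(0\le g<n),
\end{equation}
valid for any sequence of sites. With $g=0$, it shows that the series $\hat G^\tau(z,k)=\sum_{n\ge0}\hat C^\tau_n(k)z^n$ and $\hat J^\tau(z,k)=\sum_{n\ge1}\hat J^\tau_n(k)z^n$ satisfy
\begin{equation}\label{renew}
\hat G^\tau(z,k)\,[1-\hat J^\tau(z,k)]=1
\end{equation}
wherever both converge absolutely.

\subsection{Outline of the proof}
As in \cite{ms93,kaw}, we compare the equations that determine the two critical points. We need two propositions.

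\begin{prp}\label{bounds}
We have $\sum_n\hat J_n=1$ and $\sum_nn\hat J_n=1/A$. Uniformly in $\tau\le\infty$,
\[
\norm{\bar J_n^\tau}_1\lesssim n^{-d/2}\quad(n\ge1),\qquad
\norm{\bar J_n^\tau}_1\lesssim n^{-d/2}(n-\tau)^{2-d/2}\quad(n>\tau).
\]
\end{prp}

\begin{prp}\label{tail}
The limit \eqref{kappa} exists, $0<\kappa\le1$, and
\[
\sum_{n>\tau}\hat J_n=-\frac\kappa A\sum_{n>\tau}\gamma_n+O(\tau^{1-d/2}\eps_\tau).
\]
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z_\tau=p_c^\tau/p_c\le1$. Submultiplicativity gives $c_n^\tau\ge z_\tau^{-n}$. Hence $\hat G^\tau(z,0)\to\infty$ as $z\uparrow z_\tau$, and \eqref{renew} gives $\hat J^\tau(z_\tau,0)=1$. Also $z_\tau^{-\tau}\le c_\tau^\tau=c_\tau\lesssim1$, so $1-z_\tau\lesssim1/\tau$. For $z\in[z_\tau,1]$, Proposition~\ref{bounds} therefore yields
\[
|\partial_z\hat J^\tau(z,0)-A^{-1}|\lesssim\sum_nn^{1-d/2}(1\wedge n/\tau)\lesssim\eps_\tau.
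\]
Consequently,
\[
(1-z_\tau)\big[A^{-1}+O(\eps_\tau)\big]=\hat J^\tau(1,0)-1=\sum_{n>\tau}\hat J_n^\tau-\sum_{n>\tau}\hat J_n.
\]
The first sum on the right is $O(\tau^{1-d/2}\eps_\tau)$ by Proposition~\ref{bounds}. By Proposition~\ref{tail}, $1-z_\tau=\kappa[1+O(\eps_\tau)]\sum_{n>\tau}\gamma_n$, which is \eqref{eq:main}.
\end{proof}

Without a small parameter, laces of every order contribute to the leading term in Proposition~\ref{tail}. We show that a long lace diagram typically has just one long line, and that the two ends of this line behave like independent walks. We then recognize the sum over the rest of the diagram as the lace expansion of \eqref{kappa}.

\subsection{Organization of the paper}
Section~\ref{inputs} lists the known results that we use. Section~\ref{gauss} proves Gaussian estimates and Proposition~\ref{bounds}. Section~\ref{pinned} treats a single long line and proves Theorem~\ref{poly}. Proposition~\ref{tail} is proved in Section~\ref{constant}, and Section~\ref{notes} contains further remarks.

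\section{Known results and the diagrammatic bound}\label{inputs}
Let $G=\sum_{n\ge0}C_n$, $H=\sum_{n\ge1}C_n$ and $B=\norm{H*G}_\infty$.

\begin{thm}\label{known}
Let $d\ge5$.
\begin{itemize}
\item[(a)] For both models, the limits $A$ and $\nu$ exist in $(0,\infty)$.
\item[(b)] For (NN), $B<1$ and $\hat J(1,0)-\hat J(1,k)\gtrsim|k|^2$ on $[-\pi,\pi]^d$.
\item[(c)] For (SO), put $\beta=L^{-d}$ and $\sigma^2=\sum_x|x|^2D(x)$. With constants independent of $L$,
\begin{gather*}
\sigma^2\lesssim L^2,\qquad1-\hat D(k)\gtrsim1\wedge L^2|k|^2,\qquad1+\hat D(k)\gtrsim1,\qquad c_n\lesssim1,\\
\norm{C_n}_\infty\lesssim\beta n^{-d/2}\ \ (n\ge1),\qquad
\sum_x|x|^q\bar J_n(x)\lesssim\beta\sigma^qn^{(q-d)/2}\ \ (n\ge2,\ q=0,2).
\end{gather*}
\end{itemize}
\end{thm}

For (NN) these results are due to Hara and Slade \cite{hs92a,hs92b}. Part (a) is \cite[Theorem~1.1]{hs92a}, and (b) is recorded in this form in \cite[Proposition~1.3]{hara}. For (SO) they are due to van der Hofstad and Slade \cite{hs02,hs03}; see also \cite[Sections~1--2]{kaw}.

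In case (SO), part (c) gives $B\lesssim\sum_{i\ge1,j\ge0}\beta(i+j)^{-d/2}\lesssim\beta$. Thus in both cases $B<1$, and $\norm{G*G}_\infty\le2$. We will often use $C_{i+j}\le C_i*C_j$, and the bounds $1\le c_n\lesssim1$ and $\sum_x|x|^2C_n(x)\lesssim n$.

Consider a lace with $N\ge2$ edges and a path from $o$ with $\omega(s_i)=\omega(t_i)$ for all $i$. Put $y_i=\omega(s_{i+1})-\omega(s_i)$ for $1\le i<N$, and $y_0=y_N=0$. Line $2i-1$ has displacement $y_{i-1}+y_i$, line $2i$ has displacement $-y_i$, and the path ends at $\sum_iy_i$. By (L1), each line of a contributing path is self-avoiding. This is also true for finite memory, since every line lies under a lace edge and so has length at most $\tau$. Dropping the avoidance between lines leads to the sums
\[
\mathcal D(f_1,\dots,f_{2N-1})=\sum_{y_1,\dots,y_{N-1}}\prod_{i=1}^Nf_{2i-1}(y_{i-1}+y_i)\prod_{i=1}^{N-1}f_{2i}(y_i),
\]
with non-negative even functions $f_i$. For any index $\iota$, the standard bound \cite[Lemma~4.6]{slade} is
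\begin{equation}\label{diag}
\mathcal D(f_1,\dots,f_{2N-1})\le\norm{f_\iota}_\infty\prod_{\{i,j\}}\norm{f_i*f_j}_\infty,
\end{equation}
where the indices other than $\iota$ are grouped into $N-1$ consecutive pairs. To see this, bound $f_\iota$ by its supremum and sum over the $y_i$ one at a time, moving outwards from that line.

A line with no further restriction has $f_i=H$ for even $i$, and $f_i\le G$ for odd $i$. At most one pair in \eqref{diag} consists of two odd indices. Hence, if at most two lines other than $\iota$ are modified, the unmodified pairs together contribute $O(B^N)$. This absorbs any power of $N$. For $N=1$ we simply use the bound $\ind{x=o}\,p_c(D*C_{n-1})(o)$ on the contribution to $\bar J^\tau_n(x)$.

As a first application, write $n$ as the sum of the lengths of the lines, and take $f_\iota=\sum_jjC_j\le G*G$. This gives $\sum_nn\norm{\bar J_n}_1<\infty$. So $\hat J$ and $\partial_z\hat J$ are jointly continuous for $|z|\le1$ and all $k$. Since $\hat G(z,0)\sim A/(1-z)$ as $z\uparrow1$, \eqref{renew} implies
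\begin{equation}\label{sumrules}
\sum_n\hat J_n=1,\qquad\sum_nn\hat J_n=1/A.
\end{equation}

\section{Gaussian estimates}\label{gauss}
\subsection{A uniform bound on the endpoint distribution}
\begin{lmm}\label{IR}
For complex $|z|\le1$ and $k\in\T$, we have $|1-\hat J(z,k)|\gtrsim|1-z|+|k|^2$.
\end{lmm}

\begin{proof}
For (SO), use \eqref{sumrules} to write
\[
1-\hat J(z,k)=p_c[1-z\hat D(k)]+\sum_{n\ge2}[\hat J_n(0)-z^n\hat J_n(k)].
\]
By Theorem~\ref{known}(c), uniformly in $L$, the sum is $O(\beta)(|1-z|+1-\hat D(k))$. Also $p_c\ge1$, $|1-z\hat D|\ge1-|\hat D|\gtrsim1-\hat D$, and $|1-z|\le|1-z\hat D|+1-\hat D$. The claim follows for large $L$.

Now consider (NN). As $(z,k)\to(1,0)$,
\[
1-\hat J(z,k)=[1-\hat J(1,k)]+(1-z)[A^{-1}+o(1)].
\]
The first term is real and $\gtrsim|k|^2$, and $\operatorname{Re}(1-z)\ge0$. So the bound holds near $(1,0)$. By compactness, it remains to exclude other zeros of $1-\hat J$. For $|z|<1$, use \eqref{renew}. For $z=\pm1$, use Theorem~\ref{known}(b) and $\hat J(-1,k)=\hat J(1,k+(\pi,\dots,\pi))$.

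For $|z|=1$ with $z^2\ne1$, we use the pattern switching from Kesten's ratio limit theorem \cite{k63}, \cite[Section~7.3]{ms93}. Let $Q=\{0,1,2,3\}^d$. In compass notation for the first two coordinates, define paths from $o$ by
\[
U=\mathsf{NNNESENESSS},\qquad U'=\mathsf{NNNESSENNESSS}.
\]
Both lie in $Q$ and end at $(3,0,\dots,0)$. Call $Q+v$ a \emph{slot} of $\omega$ if the visits of $\omega$ to $Q+v$ form exactly one subpath, equal to $U+v$ or $U'+v$.

Switching $U$ and $U'$ in a slot preserves self-avoidance and the endpoints. It also preserves the set of slots. Indeed, in the slot $Q$ the switch affects only the square $\{1,2\}^2\times\{0\}^{d-2}$. Any translate of $Q$ meeting this square contains a site of both patterns that is not one of their endpoints. If that translate were another slot, two distinct occurrences would share a step. This is impossible, because both words end in $\mathsf{SSS}$ and contain $\mathsf{NNN}$ only as a prefix.

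Group the self-avoiding walks into classes related by switching. A class with $j$ slots contributes to $\hat G(tz,k)$ the contribution of its shortest member times $(1+t^2z^2\mu^{-2})^j$. Hence, for $\frac12\le t<1$,
\[
|\hat G(tz,k)|\le\sum_\omega\rho(\omega)\,b^{\#\text{slots of }\omega},\qquad
b=\max_{1/2\le t\le1}\frac{|1+t^2z^2\mu^{-2}|}{1+t^2\mu^{-2}}<1.
\]
Kesten's pattern theorem \cite[Theorem~7.2.3(a)]{ms93} provides $\delta>0$ such that all but an exponentially small fraction of $n$-step self-avoiding walks have at least $\delta n$ slots. So the sum is finite. Letting $t\uparrow1$ in \eqref{renew} gives $\hat J(z,k)\ne1$.
\end{proof}

\begin{lmm}\label{sup}
For $n\ge0$, we have $\norm{C_n}_\infty\lesssim(1+n)^{-d/2}$ and $\sup_x|x|^2C_n(x)\lesssim n(1+n)^{-d/2}$.
\end{lmm}

\begin{proof}
Since $\partial_z\hat G=\hat G^2\partial_z\hat J$, Cauchy's formula and Lemma~\ref{IR} give
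\[
j|\hat C_j(k)|\lesssim\int_{-\pi}^\pi(|\theta|+|k|^2)^{-2}d\theta\lesssim|k|^{-2}\qquad(k\in\T).
\]
Thus $|\hat C_j(k)|\lesssim(1+j|k|^2)^{-1}$. This weak decay suffices, because we may cut the walk into many pieces. For $n\ge d$ and $j=\lfloor n/d\rfloor$,
\[
\norm{C_n}_\infty\le c_{n-dj}\norm{C_j^{*d}}_\infty\lesssim\int_{\T}(1+j|k|^2)^{-d}\,d^dk\lesssim n^{-d/2}.
\]
For the second bound, use $C_n\le C_{\lfloor n/2\rfloor}*C_{\lceil n/2\rceil}$ and $|x|^2\le2|y|^2+2|x-y|^2$. Estimate the weighted factor in $\ell^1$ and the other factor in $\ell^\infty$.
\end{proof}

Suppose that $\norm f_1\le a$ and $\norm f_\infty\le a(1+i)^{-d/2}$, and that $f'$ satisfies the same bounds with $a',j$ in place of $a,i$. Taking the supremum of the factor with the larger index gives
\begin{equation}\label{conv}
\norm{f*f'}_\infty\lesssim aa'(1+i+j)^{-d/2}.
\end{equation}
In particular, $\norm{C_i*C_j}_\infty\lesssim(1+i+j)^{-d/2}$.

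\subsection{Bounds on the lace-expansion coefficients}\label{cores}
Take a lace with $N$ edges and a path from $o$ with $\omega(s_i)=\omega(t_i)$ for all $i$. Delete the interior of line $\iota$. The remaining data $\xi$, consisting of $N$, $\iota$ and the other $2N-2$ lines, will be called a \emph{core}. For $N=1$ the core is the single site $o$. Let $n_i$ and $x_i$ be the length and displacement of line $i$, and set
\[
|\xi|=\sum_{i\ne\iota}n_i,\qquad\norm\xi=\sum_{i\ne\iota}(n_i+|x_i|^2),\qquad\bar w(\xi)=\prod_{i\ne\iota}\rho(\text{line }i).
\]

\begin{lmm}\label{core}
For every fixed $q\ge0$, with $N=N(\xi)$,
\[
\sum_\xi N^q\bar w(\xi)<\infty,\qquad
\sum_{|\xi|\ge j}N^q\bar w(\xi)\lesssim j^{2-d/2},\qquad
\sum_\xi N^q\bar w(\xi)\Big(1\wedge\frac{\norm\xi}n\Big)\lesssim\eps_n.
\]
\end{lmm}

\begin{proof}
Use \eqref{diag} with $f_\iota\equiv1$. This gives the first bound at once. If $|\xi|\ge j$, some line has length at least $j/(2N)$. On that line put $f=\sum_{m\ge j/(2N)}C_m$, for which \eqref{conv} gives $\norm{f*G}_\infty\lesssim(j/N)^{2-d/2}$.

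For the last bound, estimate $1\wedge\norm\xi/n$ by a sum over lines, and put $f(x)=\sum_{m\ge1}C_m(x)(1\wedge\frac{m+|x|^2}n)$ on the chosen line. Lemma~\ref{sup} and \eqref{conv} give $\norm{f*G}_\infty\lesssim\sum_mm^{1-d/2}(1\wedge\frac mn)\lesssim\eps_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds}]
The identities are \eqref{sumrules}. The term $N=1$ of $\norm{\bar J_n^\tau}_1$ is $O(n^{-d/2})$, and vanishes for $n>\tau$. For $N\ge2$, delete a longest line. Its length $n-|\xi|$ is determined by the core and is at least $n/(2N)$. So the sum over that line is $O((N/n)^{d/2})$, and Lemma~\ref{core} gives the first bound.

If all lines have length at most $b<n$, then $|\xi|\ge n-b$. Therefore
\begin{equation}\label{nolong}
\text{laces whose lines all have length at most $b$ contribute }O\big(n^{-d/2}(n-b)^{2-d/2}\big)
\end{equation}
to $\norm{\bar J_n^\tau}_1$. Taking $b=\tau$ gives the second bound.
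\end{proof}

We also need the moment bounds
\begin{equation}\label{moments}
\sum_x|x|^2\bar J_n(x)\lesssim n^{1-d/2}\quad(n\ge1),\qquad\sum_x|x|^4\bar J_n(x)\lesssim n^{2-d/2}\quad(n\ge2).
\end{equation}
The first follows from the second by the Cauchy--Schwarz inequality. For the second, only $N\ge2$ contributes. The displacements of the even lines sum to $-x$, and those of the odd lines sum to $2x$. Hence
\[
|x|^4/n^2\le N^2\sum_{i\text{ odd}}\ \sum_{i'\text{ even}}(|x_i|^2/n)(|x_{i'}|^2/n).
\]
On the two chosen lines, replace $C_j$ by $(1+|x|^2/n)C_j(x)$, where $j\le n$. This function has bounded $\ell^1$ norm and supremum $O((1+j)^{-d/2})$. Apply \eqref{diag} with $\iota$ a longest line, which contributes $O((N/n)^{d/2})$ as before. Each modified pair is $O(1)$ by \eqref{conv}. This proves \eqref{moments}.

For $0<z<1$, \eqref{renew} gives $\sum_{n,x}|x|^2C_n(x)z^n=\hat G(z,0)^2\sum_{n,x}|x|^2J_n(x)z^n$. Letting $z\uparrow1$, we obtain
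\begin{equation}\label{nu}
\sum_{n,x}|x|^2J_n(x)=\nu/A.
\end{equation}

\subsection{A local limit theorem for two pieces}
\begin{lmm}\label{LLT}
If $j,j'\ge m/5$ and $j+j'\le m$, then uniformly in $x$,
\[
(C_j*C_{j'})(x)=A^2\sg_{j+j'}(x)\gamma_m+O\Big(m^{-d/2}\Big[\eps_m+\frac{m-j-j'+|x|^2}m\Big]\Big).
\]
\end{lmm}

\begin{proof}
Put $\lambda=e^{-\nu|k|^2/(2d)}$. We show that
\begin{equation}\label{two}
\int_{\T}|\hat C_n(k)|\,d^dk\lesssim n^{-d/2},\qquad\sup_{k\in\T}|\hat C_n(k)-A\lambda^n|\lesssim\eps_n.
\end{equation}
These bounds give $\int_{\T}|\hat C_j\hat C_{j'}-A^2\lambda^{j+j'}|\,d^dk\lesssim\eps_mm^{-d/2}$. By Fourier inversion, $(C_j*C_{j'})(x)$ then equals $A^2\sg_{j+j'}(x)\gamma_{j+j'}e^{-d|x|^2/(2\nu(j+j'))}+O(\eps_mm^{-d/2})$, and the lemma follows.

\emph{The first bound in \eqref{two}.} Lemma~\ref{IR} and Parseval's identity give $\sum_j|\hat C_j(k)|^2\lesssim|k|^{-2}$ and $\sum_jj^2|\hat C_j(k)|^2\lesssim|k|^{-6}$. The Cauchy--Schwarz inequality with weight $1+j^2|k|^4$ yields $\sum_j|\hat C_j(k)|\lesssim|k|^{-2}$. Next, $\partial_z\hat G=\hat G^2\partial_z\hat J$ means that
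\[
n\hat C_n(k)=\sum_{i+j+l=n}\hat C_i(k)\,j\hat J_j(k)\,\hat C_l(k).
\]
One of the three indices is at least $n/3$. So $M_n=\sup_{j\ge n}|\hat C_j(k)|$, defined for real $n>0$, satisfies
\[
M_n\lesssim(n|k|^2)^{-1}M_{n/3}+n^{-d/2}|k|^{-4}.
\]
Iterating $d$ times and using $M_n\lesssim1$, we get $M_n\lesssim(1+n|k|^2)^{-d}+n^{-d/2}|k|^{-4}$. This has integral $O(n^{-d/2})$, because $d>4$.

\emph{The second bound in \eqref{two}.} Let $n\ge2$, $|z|=1-1/n$, $s=|1-z|+|k|^2\ge1/n$ and $\Lambda=n\eps_n\ge1$. Primes denote $z$-derivatives. We have
\begin{equation}\label{diff}
\hat G(z,k)-\frac A{1-\lambda z}=\frac{\hat G(z,k)E(z)}{1-\lambda z},\qquad E(z)=1-\lambda z-A[1-\hat J(z,k)].
\end{equation}
By \eqref{sumrules}, \eqref{nu} and symmetry,
\begin{align*}
E&=z(1-\lambda)-\frac{\nu|k|^2}{2d}+A\sum_{j,x}J_j(x)\Big[z^j\cos(k\cdot x)-1+j(1-z)+\frac{(k\cdot x)^2}2\Big],\\
E'&=1-\lambda+A\sum_{j,x}jJ_j(x)\big[z^{j-1}\cos(k\cdot x)-1\big].
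\end{align*}
With $\zeta=s(j+|x|^2)$, the two brackets are $O(\zeta\wedge\zeta^2)$ and $O(1\wedge\zeta)$ respectively. Hence $|E|\lesssim s^2+sT(s)$ and $|E'|\lesssim s+T(s)$, where
\[
T(s)=\sum_{j,x}\bar J_j(x)(j+|x|^2)\big(1\wedge s(j+|x|^2)\big).
\]
Proposition~\ref{bounds}, \eqref{moments} and the moment assumption on $D$ give $T(s)\lesssim1$ and $T(1/n)\lesssim\eps_n$. So $T(s)\le snT(1/n)\lesssim s\Lambda$. Also $|\hat J''|\lesssim\sum_jj^{2-d/2}e^{-j/n}\lesssim\Lambda$. Altogether,
\begin{gather*}
|E|\lesssim s\wedge\Lambda s^2,\qquad|E'|\lesssim\Lambda s,\qquad|E''|\lesssim\Lambda,\qquad|1-\lambda z|\gtrsim s,\\
|\hat G|\lesssim s^{-1},\qquad|\hat G'|\lesssim s^{-2},\qquad|\hat G''|\lesssim s^{-3}+\Lambda s^{-2}.
\end{gather*}
The second derivative of \eqref{diff} is therefore $O(\Lambda s^{-2})$. Cauchy's formula on $|z|=1-1/n$ gives $n(n-1)|\hat C_n(k)-A\lambda^n|\lesssim\Lambda n$, as required.
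\end{proof}

\section{A walk pinned at both ends}\label{pinned}
Let $S\subset\Zd$ be finite and let $u,v\in S$, where $u=v$ is allowed. Let $C_m^S(u,v)$ be the sum of $W(\omega)$ over $\omega\in\mathcal W_m(u,v)$ whose sites $\omega(1),\dots,\omega(m-1)$ are distinct and lie outside $S$.

For a path $\eta$ from $u$ and a path $\eta'$ from $v$, let $F_r(\eta,\eta')$ be the indicator that $\eta[1,r]$, $\eta'[1,r]$ and $S$ are pairwise disjoint. Let $F_\infty$ be the same indicator for the whole paths after time $0$. Define
\begin{equation}\label{Es}
\Es(u,v,S)=\lim_{a,a'\to\infty}\frac1{c_ac_{a'}}\sum_{|\eta|=a,\ |\eta'|=a'}\rho(\eta)\rho(\eta')F_\infty(\eta,\eta')\in[0,1].
\end{equation}
Escape probabilities of this kind also appear in Markering's study of the two-sided infinite walk \cite{mark}.

\begin{lmm}\label{line}
The limit \eqref{Es} exists. With $R=|S|+|u-v|^2$, uniformly in $m\ge1$, $u$, $v$ and $S$,
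\[
C_m^S(u,v)=A\,\sg_m(v-u)\,\gamma_m\Es(u,v,S)+O\big(m^{-d/2}[\eps_m+(1\wedge R/m)]\big).
\]
\end{lmm}

\begin{proof}
We first expand the avoidance conditions near the two ends, scale by scale. We then cut the walk in the middle and apply Lemma~\ref{LLT}.

\smallskip\noindent\emph{Step 1: expansion at the ends.}
Let $r_0$ be the power of $2$ in $[R,2R)$. In this proof $r$ ranges over $r_0,2r_0,4r_0,\dots$. Set
\[
f_{r_0}=F_{r_0},\quad\theta_{r_0}=1,\qquad\text{and}\qquad f_r=F_r-F_{r/2},\quad\theta_r=r^{2-d/2}\quad(r>r_0).
\]
For a path $\eta$ of length $t>2r$, put $\mathcal Q_r(\eta)=W(\eta)\sum_{s\le2r}K[0,s]\,\mathcal I[s,t]$. For $t,t'>2r$, define
\[
\phi_r(t,t',x)=\sum_{|\eta|=t,\ |\eta'|=t'}\mathcal Q_r(\eta)\mathcal Q_r(\eta')f_r(\eta,\eta')\ind{\eta'(t')-\eta(t)=x}.
\]
For a function $f$ of the two paths, also define
\[
Z_{a,a'}[f](y)=\sum_{|\eta|=a,\ |\eta'|=a'}\rho(\eta)\rho(\eta')f(\eta,\eta')\ind{\eta'(a')-\eta(a)=y}.
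\]
Applying \eqref{cut} with $g=2r$ to both paths gives, for $a,a'>2r$,
\begin{equation}\label{amp}
Z_{a,a'}[f_r](y)=\sum_{t\le a,\ t'\le a'}\sum_x\phi_r(t,t',x)\,(C_{a-t}*C_{a'-t'})(y-x).
\end{equation}
We claim that
\begin{align}
\sum_{t,t',x}|\phi_r(t,t',x)|\,(t+t'+|x|^2)&\lesssim r\theta_r,\label{phi1}\\
\sum_x|\phi_r(t,t',x)|&\lesssim r^2(tt')^{-d/2}\qquad(t,t'\ge4r).\label{phi2}
\end{align}
The bound \eqref{phi2} is immediate from Proposition~\ref{bounds}.

For \eqref{phi1}, let $\psi(\eta)=(|\eta|+|\eta(|\eta|)-\eta(0)|^2)/r$. Since $|u-v|^2\le r$, we have $t+t'+|x|^2\lesssim r\psi(\eta)\psi(\eta')$. Bound $\mathcal I$ by $\bar{\mathcal I}$ in $\mathcal Q_r$, and separate the terms $s<r$ from the terms $r\le s\le2r$. By Proposition~\ref{bounds} and \eqref{moments}, the terms $s<r$, weighted by $\psi$ and summed over $\eta$, are at most a constant times
\[
\sum_{s<r}\sum_{n>r}n^{-d/2}(1+n/r)\lesssim r^{2-d/2}.
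\]
For the other terms, fix $\zeta=\eta[0,r]$ and use $K[0,s]\le K[0,r]K[r,s]$. The weighted sum over the rest of $\eta$ is at most a constant times
\[
\rho(\zeta)\psi(\zeta)\sum_{s=r}^{2r}\sum_{n>2r-s}n^{-d/2}(1+n/r)\lesssim\rho(\zeta)\psi(\zeta).
\]
Since $\sum_{|\zeta|=r}\rho(\zeta)\psi(\zeta)\lesssim1$, and $f_r$ depends only on the first $r$ steps, it remains to show that
\begin{equation}\label{hit}
\sum_{|\zeta|=|\zeta'|=r}\rho(\zeta)\psi(\zeta)\rho(\zeta')\psi(\zeta')\,|f_r(\zeta,\zeta')|\lesssim\theta_r.
\end{equation}
This is clear for $r=r_0$. If $r>r_0$ and $f_r\ne0$, then at some time $j\in(r/2,r]$ one of the paths, say $\zeta$, visits $S\cup\zeta'[1,r]$. That set has at most $2r$ sites. For each such $j$ and each site $y$, Lemma~\ref{sup} gives
\[
\sum_\zeta\rho(\zeta)\psi(\zeta)\ind{\zeta(j)=y}\lesssim C_j(y-u)\big(1+|y-u|^2/r\big)\lesssim r^{-d/2}.
\]
Summing over $j$, $y$ and $\zeta'$ proves \eqref{hit}, and hence \eqref{phi1}.

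\smallskip\noindent\emph{Step 2: the escape probability.}
Since $t>2r$, \eqref{phi1} implies $\sum|\phi_r|\lesssim\theta_r$. Put $\Phi_r=\sum_{t,t',x}\phi_r(t,t',x)$. By \eqref{amp} and dominated convergence, $\sum_yZ_{a,a'}[f_r](y)\to A^2\Phi_r$ as $a,a'\to\infty$. Uniformly in $a,a'\ge r$, a union bound gives
\[
0\le\sum_yZ_{a,a'}[F_r-F_\infty](y)\lesssim|S|\sum_{j>r}\norm{C_j}_\infty+\sum_{j\vee j'>r}\norm{C_j*C_{j'}}_\infty\lesssim r^{2-d/2}.
\]
So the limit \eqref{Es} exists, and
\begin{equation}\label{EsPhi}
\Es(u,v,S)=\sum_r\Phi_r.
\end{equation}

\smallskip\noindent\emph{Step 3: reduction to finite memory.}
We have $C_m^S(u,v)\le p_c(D*C_{m-1})(v-u)\lesssim m^{-d/2}$. We may therefore assume that $R\le m/80$. Let $g=\lfloor m/2\rfloor$, and let $\ell$ be the power of $2$ in $(m/40,m/20]$, so that $\ell\ge r_0$. For $\omega\in\mathcal W_m(u,v)$, let $F_\ell(\omega)$ be $F_\ell$ evaluated at $\omega$ and its time reversal. We claim that
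\begin{equation}\label{red}
C_m^S(u,v)=\sum_{\omega\in\mathcal W_m(u,v)}W(\omega)K_g[0,m]F_\ell(\omega)+O\big(m^{2-d}+|S|m^{1-d}\big).
\end{equation}
Every path counted on the left is counted in the sum. Any additional path has one of two properties:
\begin{itemize}
\item $\omega(t)\in S$ for some $\ell<t<m-\ell$;
\item $\omega(s)=\omega(t)$ for some $s,t$ with $t-s>g$ and $s+m-t>\ell$.
\end{itemize}
A memory-$g$ walk of length $j\le m$ splits into three self-avoiding pieces. Hence $\norm{C_j^g}_1\lesssim1$ and $\norm{C_j^g}_\infty\lesssim(1+j)^{-d/2}$. The first property thus has weight $O(m|S|m^{-d})$. The second has weight at most $\sum_{s,t}C^g_{t-s}(o)\norm{C^g_s*C^g_{m-t}}_\infty\lesssim m^{2-d}$. This proves \eqref{red}.

\smallskip\noindent\emph{Step 4: the middle cut.}
Apply \eqref{cut} to $K_g[0,m]$ at time $g$, and write $n=b-a$ and $a'=m-b$. Since $a,a'\le g$, the two outer pieces are self-avoiding. The term indexed by $(a,b)$ is therefore $O(\norm{\bar J_n^g}_1(1+a+a')^{-d/2})$.

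The terms with $\ell<n\le3m/4$ are each $O(m^{-d})$, and there are at most $m^2$ of them. For $n>3m/4$, the second bound of Proposition~\ref{bounds} gives $\norm{\bar J_n^g}_1\lesssim m^{2-d}$, while $\sum_{a,a'}(1+a+a')^{-d/2}<\infty$. So all terms with $n>\ell$ together are $O(m^{2-d})$.

If $n\le\ell$, then $J_n^g=J_n$ and $a,a'\ge2m/5$, so $F_\ell$ depends only on the outer pieces. Consequently,
\begin{equation}\label{middle}
C_m^S(u,v)=\sum_{\substack{a\le g<b\\n\le\ell}}\sum_yJ_n(y)\sum_{r\le\ell}Z_{a,a'}[f_r](y)+O\big(m^{2-d}+|S|m^{1-d}\big).
\end{equation}

\smallskip\noindent\emph{Step 5: summation.}
Insert \eqref{amp} into \eqref{middle}, and write $\sg=\sg_m(v-u)$. Whenever $J_n(y)\phi_r(t,t',x)\ne0$, parity gives $\sg_{a+a'-t-t'}(y-x)=\sg$. We replace the convolution in \eqref{amp} by $A^2\sg\gamma_m$, distinguishing three cases.
\begin{itemize}
\item If $t,t'\le m/5$, we apply Lemma~\ref{LLT} and bound the error by \eqref{phi1}.
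\item If exactly one of $t,t'$ exceeds $m/5$, the convolution is $O(m^{-d/2})$. By \eqref{phi1}, the total mass of $|\phi_r|$ on $\{t\vee t'>m/5\}$ is $O(r\theta_r/m)$.
\item If both exceed $m/5$, then \eqref{phi2} and \eqref{conv} bound the contribution by $O(r^2m^{-d})$.
\end{itemize}
The mass bound in the second case also lets us extend the sum in the main term to all $t,t'$. Thus, when $J_n(y)\ne0$,
\[
Z_{a,a'}[f_r](y)=A^2\sg\gamma_m\Phi_r+O\Big(m^{-d/2}\theta_r\Big[\eps_m+\frac{r+n+|y|^2}m\Big]+r^2m^{-d}\Big).
\]
Since $r$ is dyadic,
\[
\sum_r\theta_r\lesssim1,\qquad\sum_{r\le\ell}r\theta_r\lesssim R+m\eps_m,\qquad\sum_{r\le\ell}r^2\lesssim m^2,\qquad\sum_{r>\ell}\theta_r\lesssim m^{2-d/2}.
\]
With \eqref{EsPhi}, we obtain
\[
\sum_{r\le\ell}Z_{a,a'}[f_r](y)=A^2\sg\gamma_m\Es(u,v,S)+O\Big(m^{-d/2}\Big[\eps_m+\frac{R+n+|y|^2}m\Big]\Big).
\]
Each $n\le\ell$ arises from exactly $n$ pairs $(a,b)$. By Proposition~\ref{bounds} and \eqref{moments},
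\[
\sum_{n\le\ell}n\hat J_n=A^{-1}+O(\eps_m),\qquad\sum_{n\le\ell}n\sum_y\bar J_n(y)(n+|y|^2)\lesssim m\eps_m,
\]
and $\sum_nn\norm{\bar J_n}_1<\infty$. Substitution into \eqref{middle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
The first assertion is Lemma~\ref{sup}. For even $n\ge4$, we have $C_n^{\{o\}}(o,o)=2nq_n\mu^{-n}$. Two self-avoiding walks from $o$ that meet only at $o$ form a single self-avoiding walk, so
\[
\Es(o,o,\{o\})=\lim_{a,a'\to\infty}\frac{c_{a+a'}}{c_ac_{a'}}=\frac1A.
\]
Lemma~\ref{line} now gives $2nq_n\mu^{-n}=2\gamma_n[1+O(\eps_n)]$.
\end{proof}

\section{Identification of the proportionality constant}\label{constant}
In this section we prove Proposition~\ref{tail}. The memory is infinite throughout.

Let $\xi$ be a core, as in Section~\ref{cores}, and let $u_\xi,v_\xi$ be the endpoints of its missing line. Define $w(\xi)$ as the product of $(-1)^N$, the weights $W$ of the lines of $\xi$, and the factors $1+\mathcal U_{st}$ over all compatible edges with no end in the interior of the missing line. By (L1), $|w(\xi)|\le\bar w(\xi)$.

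Let $S_\xi$ be the set of sites occupied by $\xi$ at those times that are joined by a compatible edge to an interior time of the missing line. By (L2), this set is the same for all interior times, and neither $w(\xi)$ nor $S_\xi$ depends on the (positive) length of that line. By (L1), $u_\xi,v_\xi\in S_\xi$. The remaining compatible edges thus say exactly that the interior sites of the line are distinct and avoid $S_\xi$. Summing over a missing line of length $m\ge1$ therefore gives $w(\xi)C_m^{S_\xi}(u_\xi,v_\xi)$. Put
\[
V=\sum_\xi w(\xi)\Es(u_\xi,v_\xi,S_\xi),
\]
which converges absolutely by Lemma~\ref{core}. Proposition~\ref{tail} follows from the next two lemmas.

\begin{lmm}\label{Vtail}
$\sum_{n>\tau}\hat J_n=AV\sum_{n>\tau}\gamma_n+O(\tau^{1-d/2}\eps_\tau)$.
\end{lmm}

\begin{lmm}\label{Vkappa}
The limit \eqref{kappa} exists and equals $-A^2V$. Moreover, with $\bar c=\sup_nc_n$,
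\begin{equation}\label{lower}
(1+4\bar c^{\,4}B)^{-1}\le\kappa\le1.
\end{equation}
\end{lmm}

\subsection{Proof of Lemma~\ref{Vtail}}
At most one line is longer than $n/2$. By \eqref{nolong} with $b=n/2$, for $n\ge2$,
\[
\hat J_n=\sum_{|\xi|<n/2}w(\xi)\,C_{n-|\xi|}^{S_\xi}(u_\xi,v_\xi)+O(n^{2-d}).
\]
We have $|S_\xi|\le|\xi|+2$. The missing line lies under a lace edge, which covers at most two other lines, so $|u_\xi-v_\xi|^2\le2\norm\xi$. For $|\xi|<n/2$, Lemma~\ref{line} therefore gives
\[
C_{n-|\xi|}^{S_\xi}(u_\xi,v_\xi)=A\gamma_n\,\sg_{n-|\xi|}(v_\xi-u_\xi)\Es(u_\xi,v_\xi,S_\xi)+O\big(n^{-d/2}[\eps_n+(1\wedge\norm\xi/n)]\big).
\]
By Lemma~\ref{core}, we may sum the errors and extend the main term to all cores. This gives
\[
\hat J_n=A\gamma_n\big[V+(-1)^nV'\big]+O(n^{-d/2}\eps_n).
\]
Here $V'=0$ for (SO). For (NN), $V'$ is the sum defining $V$ with the additional signs $(-1)^{|\xi|+\norm{v_\xi-u_\xi}_1}$. Since $\sum_{n>\tau}(-1)^n\gamma_n=O(\tau^{-d/2})$, summing over $n>\tau$ proves the lemma.\qed

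\subsection{Proof of Lemma~\ref{Vkappa}}
Let $I_{a,b}$ be the sum of $\rho(\omega)\rho(\omega')$ over intersecting pairs, where $\omega$ has $a$ steps and starts at $o$, and $\omega'$ has $b$ steps and starts anywhere. The expectation in \eqref{kappa} equals $I_{a,b}/(c_ac_b)$.

Regard a pair of paths of lengths $a,b$ as one sequence on $[0,n]$, with $n=a+b+1$. The step from time $a$ to time $a+1$ is an arbitrary jump, to which we give weight $1$. Then
\[
K[0,n]-K[0,a]K[a+1,n]=-K[0,a]K[a+1,n]\,\ind{\omega\cap\omega'\ne\varnothing}.
\]
By \eqref{cut} with $g=a$, the left side is the sum of the terms of \eqref{cut} that contain a lace. Summing over both paths gives
\begin{equation}\label{jump}
-I_{a,b}=\sum_{i=0}^a\sum_{j=0}^bc_{a-i}V_{i,j}c_{b-j}.
\end{equation}
Here $V_{i,j}$ is the weighted sum of $\sum_N(-1)^N\mathcal J^{(N)}[0,i+j+1]$ over sequences from $o$ consisting of $i$ steps, a jump, and $j$ further steps.

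For each lace, delete the line containing the jump. What remains is a core $\xi$. Let $|\xi|_-$ and $|\xi|_+$ be its numbers of steps before and after the deleted line. The deleted line consists of a path from $u_\xi$ and a reversed path from $v_\xi$. Its interior sites are distinct and avoid $S_\xi$ exactly when both paths are self-avoiding and $F_\infty=1$ for the set $S_\xi$. Hence
\[
V_{i,j}=\sum_\xi w(\xi)\sum_{|\eta|=i-|\xi|_-,\ |\eta'|=j-|\xi|_+}\rho(\eta)\rho(\eta')F_\infty(\eta,\eta'),
\]
where the inner sum is empty if either length is negative. The inner sum is at most $\bar c^{\,2}$, and tends to $A^2\Es(u_\xi,v_\xi,S_\xi)$ as $i,j\to\infty$. By Lemma~\ref{core} and dominated convergence, $V_{i,j}$ is bounded and tends to $A^2V$. Now \eqref{jump} gives $I_{a,b}/(ab)\to-A^4V$. So $\kappa$ exists and equals $-A^2V$.

For \eqref{lower} we use the usual second-moment argument for intersections. The set in \eqref{kappa} is the difference set $X=\{\omega(s)-\omega'(s')\}$. It has at most $P=(a+1)(b+1)$ elements, so $\kappa\le1$. Let $r_\omega(x)$ be the number of pairs $(s,t)$ with $\omega(s)-\omega(t)=x$. Then $r_\omega(o)=a+1$, and for $x\ne o$,
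\[
\E r_\omega(x)\le\frac2{c_a}\sum_{0\le s<t\le a}c_sC_{t-s}(x)c_{a-t}\le2(a+1)\bar c^{\,2}H(x).
\]
The number of quadruples with $\omega(s)-\omega'(s')=\omega(t)-\omega'(t')$ is $\sum_xr_\omega(x)r_{\omega'}(x)$. Since $\norm H_2^2\le B$, its expectation is at most $P(1+4\bar c^{\,4}B)$. The Cauchy--Schwarz and Jensen inequalities give
\[
\E|X|\ge\frac{P^2}{\E\sum_xr_\omega(x)r_{\omega'}(x)}\ge\frac P{1+4\bar c^{\,4}B}.
\]
This proves \eqref{lower}.\qed

\section{Notes}\label{notes}
\begin{itemize}
\item \emph{The spread-out limit.} For (SO), with constants independent of $L$, we have $B=O(L^{-d})$ and $\bar c=O(1)$. So \eqref{lower} gives $\kappa=1+O(L^{-d})$. By \eqref{sumrules}, \eqref{nu} and Theorem~\ref{known}(c), each of $p_c$, $A$ and $\nu/\sigma^2$ is $1+O(L^{-d})$. Hence
\[
\lim_{\tau\to\infty}\tau^{\frac{d-2}2}(p_c-p_c^\tau)=\frac2{d-2}\Big(\frac d{2\pi\sigma^2}\Big)^{d/2}\big[1+O(L^{-d})\big].
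\]
Since $\sigma^2/L^2\to\Sigma_h^2$, this agrees with \eqref{kaw}. We have not tracked the dependence on $L$ of the error term in \eqref{eq:main}.

\item \emph{Sharpness of the error.} Nearest-neighbor loops have even length, so $p_c^{2j}=p_c^{2j+1}$. Between these two memories, the main term of \eqref{eq:main} changes by a relative amount of order $1/j$. The relative error therefore cannot be $o(1/\tau)$, and \eqref{eq:main} is optimal for (NN) when $d\ge7$. We expect the errors $\tau^{-1/2}$ for $d=5$ and $\tau^{-1}\log\tau$ for $d=6$ to be optimal as well, but we have not proved this.

\item \emph{Other models.} Apart from symmetry, parity and moments, the proof uses the step distribution only through Theorem~\ref{known}(a), the inequality $B<1$, and Lemma~\ref{IR}. Spread-out models with $L<L_0$ are not covered until these inputs are established for them. The argument does not apply in dimensions $d\le4$.
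\end{itemize}

\end{document}
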